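\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\from}{\colon}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\concat}{\mathord{\smallfrown}}
\newcommand{\sees}{\rightarrowtail}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\ZFC}{\mathtt{ZFC}}
\newcommand{\CH}{\mathtt{CH}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Compactness for perfect graphs]
  {On the failure of compactness for countable colorings of perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct in $\ZFC$ a partial order of cardinality $\aleph_2$ that is
  not a union of countably many antichains although all of its smaller
  suborders are, conclude that Rado's conjecture cannot be extended to
  perfect graphs, and show that it can consistently be extended to
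  squarefree graphs. This answers two questions of Dorais.
\end{abstract}

\maketitle

\section*{Introduction}

A graph is \textit{countably chromatic} if its vertex set is a union of
countably many independent sets, and \textit{perfect} if the chromatic
number and the clique number of each of its finite induced subgraphs
coincide. The \textit{comparability graph} of a partial order joins any two
distinct comparable points. It is perfect by Mirsky's theorem \cite{Mirsky},
and it is countably chromatic exactly when the order is a union of countably
many antichains. Call a class of graphs \textit{$\aleph_1$-compact} if a
graph in the class is countably chromatic as soon as all of its induced
subgraphs of cardinality at most $\aleph_1$ are.

Rado \cite{Rado} conjectured that the class of interval graphs is
$\aleph_1$-compact, and Galvin that the class of complements of
comparability graphs is. Todorcevic \cite{Todorcevic:Rado} proved that
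Rado's conjecture is consistent relative to a supercompact cardinal. He also
showed that it is equivalent to the $\aleph_1$-compactness of the
comparability graphs of trees, and to that of the comparability graphs of
two-dimensional orders (see \cite{Dorais} for the latter). All of these
graphs are perfect, and Dorais \cite[\S1]{Dorais} asked whether it is
consistent, relative to large cardinals, that the class of all perfect
graphs is $\aleph_1$-compact. In \S\S\ref{chains}--\ref{antichains}, we show
that it is not:

\begin{theorem} \label{main}
  There is a partial order $P$ of cardinality $\aleph_2$ with the following
  properties:
  \begin{enumerate}
    \item Every chain of $P$ is finite.
    \item The order $P$ is not a union of countably many antichains.
    \item Every suborder of $P$ of cardinality at most $\aleph_1$ is a union
      of countably many antichains.
  \end{enumerate}
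  In particular, neither the class of comparability graphs nor the class of
  perfect graphs is $\aleph_1$-compact.
\end{theorem}

\noindent
The exact dual of Theorem \ref{main} is false: Abraham \cite{Abraham} showed
that an order whose antichains are finite is a union of countably many
chains whenever its suborders of cardinality at most $\aleph_1$ are. Our
example has no bearing on Galvin's conjecture itself. Incompactness for
arbitrary graphs goes back to Erd\H{o}s--Hajnal \cite{EH} (see \cite{LHR}
for later work), but their example is not perfect. As far as we know, the
earlier perfect examples all rest on additional hypotheses, such as the
failure of Rado's conjecture.

Our proof of property (2) resembles the argument with which Miller--Vidny\'{a}nszky
\cite[\S1]{MV} produce perfect antichains in co-analytic quasi-orders: one
shows that every set outside of a $\sigma$-ideal contains two such sets
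whose product lies in a given relation, and then repeats this along the
binary tree. Here the $\sigma$-ideal is a Fubini product, Fodor's lemma
takes over the role of the $\mathbb{G}_0$ dichotomy and Baire category, and
the chains are read off from the finite levels of the tree. The other
ingredients have familiar sources. Running two ordinal coordinates in
opposite directions comes from Perles's example \cite{Perles}. Asking more
of a pair of points the longer two sequences agree is reminiscent of
Fleissner's Moore space \cite{Fleissner}. The proof of (3) uses Ulam's
matrix \cite{Ulam} and a weak form of the subadditivity of Todorcevic's
$\rho$-functions \cite{Todorcevic:walks}. The main difficulty is to make the
relation transitive without losing (3), and this is what Lemma \ref{late}
accomplishes.

A graph is \textit{chordal} if it has no induced cycle of length at least
four, and \textit{squarefree} if it has no induced cycle of length exactly
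four. Dorais \cite[\S1]{Dorais} proved that the $\aleph_1$-compactness of
the class of chordal graphs is consistent relative to a supercompact
cardinal, and asked whether the same is true of the class of squarefree
graphs. In \S\ref{positive}, we give a positive answer:

\begin{theorem} \label{squarefree}
  The class of squarefree graphs is $\aleph_1$-compact if and only if the
  class of chordal graphs is. In particular, its $\aleph_1$-compactness is
  consistent relative to a supercompact cardinal.
\end{theorem}

The graph of Erd\H{o}s--Hajnal is not countably chromatic, although all of
its induced subgraphs of cardinality at most $2^{\aleph_0}$ are. Under
$\CH$, Theorem \ref{main} provides a perfect graph with this property. We
end \S\ref{positive} by noting that the arguments of \cite{Zhang, Honzik}
for trees adapt to show that, granted the consistency of a strongly compact
cardinal, $\ZFC$ alone does not:

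\begin{theorem} \label{cohen}
  Suppose that $\kappa$ is strongly compact. Then, after adding $\kappa$
  Cohen reals, a perfect graph is countably chromatic whenever all of its
  induced subgraphs of cardinality strictly below $2^{\aleph_0}$ are.
\end{theorem}

All of our arguments take place in $\ZFC$.

\section{Long chains} \label{chains}

Fix surjections $f_\alpha \from \omega_1 \to \alpha$ for $0 < \alpha <
\omega_2$, surjections $g_\beta \from \omega \to \beta$ for $0 < \beta <
\omega_1$, and a set $R \subseteq 2^\omega$ of cardinality $\aleph_1$. Put
\[
  I = (\omega_2 \setminus \{0\}) \times (\omega_1 \setminus \{0\})
  \quad \text{and} \quad X = I \times R.
\]
We write points of $X$ as $x = (\alpha_x, \beta_x, r_x)$, and attach to each
of them the sequences
\[
  a_x = f_{\alpha_x} \circ g_{\beta_x} \quad \text{and} \quad
  b_x = g_{\beta_x}.
\]
Thus $b_x$ enumerates $\beta_x$, whereas $a_x$ enumerates the countable
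subset $f_{\alpha_x}[\beta_x]$ of $\alpha_x$.

Our order is the intersection of two others. For the first, write $x \prec
y$ if there exists $d \in \omega$ such that
\[
  a_x \restrict d = a_y \restrict d, \quad
  b_x \restrict d = b_y \restrict d, \quad
  r_x \restrict d = r_y \restrict d, \quad \text{and} \quad
  r_x(d) < r_y(d).
\]
This relation is irreflexive. If $d$ witnesses that $x \prec y$ and $e$
witnesses that $y \prec z$, then $r_y(d) = 1$ and $r_y(e) = 0$, so $d \neq
e$, and the smaller of the two witnesses that $x \prec z$. Hence $\prec$ is
a strict partial order. As a witness is the first coordinate at which $r_x$
and $r_y$ differ, the following holds for all $j \in \omega$:
\begin{equation} \label{agreement}
  \begin{split}
    & \text{if } x \prec y \text{ and } r_x \restrict (j+1) =
      r_y \restrict (j+1), \\
    & \text{then } a_x(j) = a_y(j) \text{ and } b_x(j) = b_y(j).
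  \end{split}
\end{equation}

For the second, write
\[
  x \sees y \iff (\alpha_x \in f_{\alpha_y}[\beta_y] \text{ and }
    \beta_y < \beta_x),
\]
and let $\lhd$ be the transitive closure of $\sees$. Then
\begin{equation} \label{opposite}
  x \lhd y \implies (\alpha_x < \alpha_y \text{ and } \beta_y < \beta_x),
\end{equation}
so $\lhd$ is also a strict partial order. Let $P$ be the set $X$ with the
strict partial order given by
\[
  x <_P y \iff (x \prec y \text{ and } x \lhd y).
\]

Given $D \subseteq I$, let $D_\alpha = \{ \beta \mid (\alpha, \beta) \in D
\}$. We call $D$ \textit{positive} if the set of $\alpha$ for which
$D_\alpha$ is stationary in $\omega_1$ is stationary in $\omega_2$. Given $Y
\subseteq X$, let $Y_{\alpha, \beta} = \{ r \mid (\alpha, \beta, r) \in Y
\}$. We call $Y$ \textit{large} if the set of $(\alpha, \beta)$ for which
$Y_{\alpha, \beta}$ is uncountable is positive. The countable sets and the
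two non-stationary ideals are closed under countable unions, hence so are
the non-positive subsets of $I$ and the non-large subsets of $X$. The set
$X$ itself is large.

We begin with the counterpart of \cite[Theorem 7]{MV}:

\begin{theorem} \label{rectangle}
  Suppose that $Y \subseteq X$ is large. Then there are large sets $Y^0,
  Y^1 \subseteq Y$ such that $x \prec y$ for all $(x, y) \in Y^0 \times
  Y^1$.
\end{theorem}

\begin{proof}
  Every uncountable subset of $2^\omega$ has two distinct condensation
  points. So whenever $Y_{\alpha, \beta}$ is uncountable, there exists $s
  \in 2^{<\omega}$ such that each of $s \concat (0)$ and $s \concat (1)$ has
  uncountably many extensions in $Y_{\alpha, \beta}$. As $2^{<\omega}$ is
  countable, a single sequence $s$ has this property for all $(\alpha,
  \beta)$ in some positive set $D$. Let $d$ be the length of $s$.

  \begin{lemma} \label{pressing}
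    There is a positive set $E \subseteq D$ on which both $g_\beta \restrict
    d$ and $(f_\alpha \circ g_\beta) \restrict d$ are independent of
    $(\alpha, \beta)$.
  \end{lemma}

  \begin{proof}
    Let $S$ be the stationary set of $\alpha$ for which $D_\alpha$ is
    stationary. As $g_\beta$ takes its values in $\beta$, for each $\alpha
    \in S$ we can apply Fodor's lemma $d$ times to obtain a sequence
    $u_\alpha \in \omega_1^d$ and a stationary set $T_\alpha \subseteq
    D_\alpha$ such that $g_\beta \restrict d = u_\alpha$ for all $\beta \in
    T_\alpha$. There are at most $\aleph_1$ possibilities for $u_\alpha$,
    and a union of $\aleph_1$ non-stationary subsets of $\omega_2$ is
    non-stationary, so $u_\alpha$ has a constant value $u$ on a stationary
    set $S' \subseteq S$. As $f_\alpha \circ u$ takes its values in
    $\alpha$, another $d$ applications of Fodor's lemma yield a stationary
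    set $S'' \subseteq S'$ on which $f_\alpha \circ u$ is constant. Let $E =
    \{ (\alpha, \beta) \mid \alpha \in S'' \text{ and } \beta \in T_\alpha
    \}$.
  \end{proof}

  For $i < 2$, let $Y^i$ be the set of $x \in Y$ for which $(\alpha_x,
  \beta_x) \in E$ and $r_x$ extends $s \concat (i)$. Both sets are large by
  our choice of $s$, and $d$ witnesses that $x \prec y$ whenever $x \in Y^0$
  and $y \in Y^1$.
\end{proof}

Repeated use of Theorem \ref{rectangle} produces chains:

\begin{theorem} \label{long}
  Suppose that $Y \subseteq X$ is large. Then $Y$ contains chains of $P$ of
  every finite cardinality.
\end{theorem}

\begin{proof}
  We first deal with the relation $\lhd$.

  \begin{lemma} \label{path}
    Suppose that $Z^0, \ldots, Z^k \subseteq X$ are large. Then there are
    points $x_i \in Z^i$ such that $x_0 \sees x_1 \sees \cdots \sees x_k$.
  \end{lemma}

  \begin{proof}
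    Stationary sets are unbounded, so there are ordinals $\alpha_0 < \cdots
    < \alpha_k$ for which each of the sets $T_i = \{ \beta \mid
    Z^i_{\alpha_i, \beta} \neq \emptyset \}$ is unbounded in $\omega_1$. As
    $f_{\alpha_{i+1}}$ maps $\omega_1$ onto $\alpha_{i+1}$, there exists
    $\xi < \omega_1$ such that $\alpha_i \in f_{\alpha_{i+1}}[\xi]$ for all
    $i < k$. Working from $i = k$ down to $i = 0$, choose $\beta_i \in T_i$
    so that $\xi < \beta_k < \cdots < \beta_0$. Finally, choose $r_i \in
    Z^i_{\alpha_i, \beta_i}$ and put $x_i = (\alpha_i, \beta_i, r_i)$.
  \end{proof}

  Starting from $Y^\emptyset = Y$ and applying Theorem \ref{rectangle} at
  each node of the binary tree, we obtain large sets $Y^t \subseteq Y$, for
  $t \in 2^{<\omega}$, with the following properties:
  \begin{enumerate}
    \item[(a)] $Y^{t \concat (0)} \cup Y^{t \concat (1)} \subseteq Y^t$.
    \item[(b)] $x \prec y$ for all $(x, y) \in Y^{t \concat (0)} \times
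      Y^{t \concat (1)}$.
  \end{enumerate}
  Given $n \in \omega$, list the binary sequences of length $n$
  lexicographically as $t_0, \ldots, t_k$, and apply Lemma \ref{path} to the
  sets $Y^{t_0}, \ldots, Y^{t_k}$. Suppose that $i < j \le k$. Then $x_i
  \lhd x_j$. Moreover, if $t$ is the longest common initial segment of $t_i$
  and $t_j$, then $x_i \in Y^{t \concat (0)}$ and $x_j \in Y^{t \concat
  (1)}$ by (a), so $x_i \prec x_j$ by (b). The points $x_i$ therefore form a
  chain of $P$ of cardinality $2^n$.
\end{proof}

\section{Countably many antichains} \label{antichains}

We next show that bounding the first coordinate is enough to obtain a
countable coloring:

\begin{theorem} \label{bounded}
  Suppose that $0 < \eta < \omega_2$. Then the set $X_\eta = \{ x \in X \mid
  \alpha_x \le \eta \}$ is a union of countably many antichains of $P$.
\end{theorem}

\begin{proof}
  For each $\zeta < \omega_1$, let $W_\zeta$ be the smallest set that
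  contains $\eta$ and contains $f_\alpha(\xi)$ whenever $\alpha \in W_\zeta
  \setminus \{0\}$ and $\xi \le \zeta$. These sets are countable and
  increase with $\zeta$, and their union is $\eta + 1$, since $f_\eta$ maps
  $\omega_1$ onto $\eta$. Define $\nu \from \eta + 1 \to \omega_1$ by
  $\nu(\alpha) = \min \{ \zeta \mid \alpha \in W_\zeta \}$. Then
  \begin{equation} \label{subadditive}
    \nu(f_\alpha(\xi)) \le \max(\nu(\alpha), \xi)
  \end{equation}
  whenever $0 < \alpha \le \eta$ and $\xi < \omega_1$. For each $\zeta <
  \omega_1$, fix injections $e_\zeta \from W_\zeta \to \omega$ and $h_\zeta
  \from \zeta + 1 \to \omega$.

  We say that a point $x \in X_\eta$ is \textit{late} if $\nu(\alpha_x) \ge
  \beta_x$, and that a natural number $j$ is a \textit{late index} of $x$ if
  $\nu(a_x(j)) \ge \beta_x$.

  \begin{lemma} \label{late}
    Suppose that $x, y \in X_\eta$, $x$ is late, and $x \lhd y$. Then $y$ is
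    late and has a late index.
  \end{lemma}

  \begin{proof}
    By \eqref{opposite}, every $\sees$-path from $x$ to $y$ lies in
    $X_\eta$. By induction on the length of such a path, it is therefore
    enough to consider the case that $x \sees y$. Fix $\xi < \beta_y$ for
    which $\alpha_x = f_{\alpha_y}(\xi)$, as well as $j \in \omega$ for
    which $g_{\beta_y}(j) = \xi$. Then $a_y(j) = \alpha_x$ and
    \[
      \nu(\alpha_x) \ge \beta_x > \beta_y > \xi,
    \]
    so $j$ is a late index of $y$. By \eqref{subadditive}, $\nu(\alpha_x)
    \le \max(\nu(\alpha_y), \xi)$. As $\nu(\alpha_x) > \xi$, it follows that
    $\nu(\alpha_y) \ge \nu(\alpha_x) > \beta_y$, so $y$ is late.
  \end{proof}

  Let $A$ be the set of late points of $X_\eta$ that have no late index. For
  all $j, m \in \omega$ and $s \in 2^{j+1}$, let $B_{j,m,s}$ be the set of
  $x \in X_\eta$ such that
  \[
    b_x(j) = \nu(\alpha_x), \quad e_{\nu(\alpha_x)}(\alpha_x) = m,
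    \quad \text{and} \quad r_x \restrict (j+1) = s,
  \]
  and let $C_{j,m,s}$ be the set of $x \in X_\eta$ such that
  \[
    \nu(a_x(j)) \ge \beta_x, \quad h_{\nu(a_x(j))}(\beta_x) = m,
    \quad \text{and} \quad r_x \restrict (j+1) = s.
  \]

  These countably many sets cover $X_\eta$. Indeed, if $x$ is not late, then
  $\nu(\alpha_x) < \beta_x$, so $\nu(\alpha_x)$ is in the range of $b_x$,
  and $x$ belongs to some $B_{j,m,s}$. If $x$ has a late index, then it
  belongs to some $C_{j,m,s}$. All remaining points belong to $A$.

  \begin{lemma} \label{independent}
    Each of the sets $A$, $B_{j,m,s}$, and $C_{j,m,s}$ is an antichain of
    $P$.
  \end{lemma}

  \begin{proof}
    Suppose that $x, y \in X_\eta$ and $x <_P y$, and note that $\alpha_x
    \neq \alpha_y$ and $\beta_x \neq \beta_y$ by \eqref{opposite}.

    If $x \in A$, then $y$ has a late index by Lemma \ref{late}, so $y
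    \notin A$.

    If $x, y \in B_{j,m,s}$, then $b_x(j) = b_y(j)$ by \eqref{agreement}, so
    $\nu(\alpha_x)$ and $\nu(\alpha_y)$ are the same ordinal $\zeta$. But
    then $e_\zeta(\alpha_x) = m = e_\zeta(\alpha_y)$, which is impossible
    because $e_\zeta$ is injective.

    If $x, y \in C_{j,m,s}$, then $a_x(j) = a_y(j)$ by \eqref{agreement}, so
    $\nu(a_x(j))$ and $\nu(a_y(j))$ are the same ordinal $\zeta$. But then
    $h_\zeta(\beta_x) = m = h_\zeta(\beta_y)$, which is impossible because
    $h_\zeta$ is injective.
  \end{proof}

  We have thus covered $X_\eta$ by countably many antichains.
\end{proof}

The main result follows:

\begin{proof}[Proof of Theorem \ref{main}]
  The cardinality of $X$ is $\aleph_2$. An infinite chain of $P$ would
  contain a strictly increasing or a strictly decreasing infinite sequence.
  By \eqref{opposite}, the second coordinates would strictly decrease in the
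  former case and the first coordinates in the latter, so (1) holds. If $X$
  is a union of countably many sets, then one of them is large, and Theorem
  \ref{long} shows that it is not an antichain, so (2) holds. Every subset
  of $X$ of cardinality at most $\aleph_1$ is contained in $X_\eta$ for some
  $0 < \eta < \omega_2$, so (3) follows from Theorem \ref{bounded}. The
  comparability graph of $P$ is then a perfect graph which is not countably
  chromatic, but whose induced subgraphs of cardinality at most $\aleph_1$
  are.
\end{proof}

\section{Positive results} \label{positive}

To reduce squarefree graphs to chordal ones, we use the standard observation
(see, for example, \cite{Wagon}) that any two distinct non-adjacent vertices
of a squarefree graph have pairwise adjacent common neighbors.

\begin{proof}[Proof of Theorem \ref{squarefree}]
  Chordal graphs are squarefree, which gives one direction. For the other,
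  suppose that the class of chordal graphs is $\aleph_1$-compact but the
  class of squarefree graphs is not. Let $G$ be a counterexample whose
  cardinality $\lambda$ is least possible. Then $\lambda \ge \aleph_2$,
  every induced subgraph of $G$ of cardinality below $\lambda$ is countably
  chromatic, and every clique of $G$ is countable. In particular, any two
  distinct non-adjacent vertices have only countably many common neighbors.

  Call a set of vertices \textit{closed} if it contains all common neighbors
  of any two of its distinct non-adjacent elements. Enumerate the vertices
  as $(v_\xi)_{\xi < \lambda}$, and let $N_\xi$ be the smallest closed set
  containing $\{ v_\zeta \mid \zeta < \xi \}$. The sequence $(N_\xi)_{\xi <
  \lambda}$ is increasing and continuous, $N_0 = \emptyset$, and $|N_\xi|
  \le |\xi| + \aleph_0 < \lambda$. Each vertex therefore lies in $N_{\xi+1}
  \setminus N_\xi$ for a unique $\xi < \lambda$, which we call its
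  \textit{rank}. For each $\xi < \lambda$, fix a proper coloring $c_\xi
  \from N_{\xi+1} \setminus N_\xi \to \omega$, and put $U_n = \bigcup_{\xi <
  \lambda} c_\xi^{-1}(\{n\})$. Adjacent elements of $U_n$ have distinct
  ranks.

  \begin{lemma} \label{chordal}
    The subgraph of $G$ induced on $U_n$ is chordal.
  \end{lemma}

  \begin{proof}
    Given a cycle of length at least four in $U_n$, let $v$ be a vertex of
    the cycle whose rank $\xi$ is maximal. Its two neighbors along the cycle
    have smaller rank, so they lie in $N_\xi$. As $N_\xi$ is closed and $v
    \notin N_\xi$, they are adjacent, and the cycle is not induced.
  \end{proof}

  The $\aleph_1$-compactness of the class of chordal graphs now implies that
  $G$ is countably chromatic on each of the sets $U_n$. As these sets cover
  the vertices, $G$ is countably chromatic, a contradiction. The last
  assertion of the theorem follows from the result of Dorais quoted before
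  its statement.
\end{proof}

For our final proof, let $\Fn(J, 2)$ denote the set of finite partial
functions from $J$ to $2$, ordered by reverse inclusion. Recall that if
$\kappa$ is strongly compact and $\lambda \ge \kappa$, then there are an
elementary embedding $j \from V \to M$ with critical point $\kappa$ and a
set $Y \in M$ such that $j[\lambda] \subseteq Y \subseteq j(\lambda)$ and
$M \models |Y| < j(\kappa)$ (see \cite[Theorem 22.17]{Kanamori}).

\begin{proof}[Proof of Theorem \ref{cohen}]
  Let $H$ be $\Fn(\kappa, 2)$-generic over $V$, so that $2^{\aleph_0} =
  \kappa$ in $V[H]$. Suppose that, in $V[H]$, $G$ is a perfect graph on a
  cardinal $\lambda \ge \kappa$ whose induced subgraphs of cardinality below
  $\kappa$ are countably chromatic. Fix $j$ and $Y$ as above, put $Q =
  \Fn(j(\kappa) \setminus \kappa, 2)$, and let $K$ be $Q$-generic over
  $V[H]$. As $j$ fixes every condition of $\Fn(\kappa, 2)$, it extends to an
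  elementary embedding of $V[H]$ into $M[H \times K]$. By elementarity, the
  subgraph of $j(G)$ induced on $Y$ has a proper coloring with countably
  many colors in $M[H \times K]$. Composing it with $j \restrict \lambda$
  gives such a coloring of $G$ in $V[H][K]$.

  We now work in $V[H]$. Fix $q \in Q$ and a name $\dot{c}$ that $q$ forces
  to be a proper coloring of $G$ with values in $\omega$. For each vertex
  $v$, choose $q_v \le q$ and $n_v \in \omega$ such that $q_v$ forces that
  $\dot{c}(v) = n_v$, and put
  \[
    U_{k,n} = \{ v \mid |q_v| = k \text{ and } n_v = n \}.
  \]
  Adjacent elements of $U_{k,n}$ have incompatible conditions. Pairwise
  incompatible conditions of cardinality $k$ determine pairwise disjoint
  cylinders of product measure $2^{-k}$, so every clique in $U_{k,n}$ has at
  most $2^k$ elements. As $G$ is perfect, every finite subset of $U_{k,n}$
  can be properly colored with $2^k$ colors, and therefore so can $U_{k,n}$,
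  by the compactness theorem of de Bruijn--Erd\H{o}s \cite{dBE}. The
  countably many sets $U_{k,n}$ cover $\lambda$, so $G$ is countably
  chromatic in $V[H]$.
\end{proof}

\end{document}
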